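\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\el}{\mathbf{l}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Nm}[1]{\lVert #1\rVert}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A finite and uniform Richard--Shah inequality]{A finite and uniform form of the Richard--Shah inequality over ultrametric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Preliminary notes}

The main theorem of Richard's article~\cite{Ric17} deals with a semisimple group $G$ over an ultrametric local field $\kk$, and a connected strongly reductive subgroup $H$ with centraliser $Z$. It provides a closed set $Y$ such that $G(\kk)=Y\cdot Z(\kk)$ and
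\begin{equation}\label{old}
\forall y\in Y,\ \forall v\in V,\qquad \sup_{\omega\in\Omega}\Nm{\rho(y\omega)v}\geq\Nm{v}/c .
\end{equation}
There the representation $\rho:G\to\GL(V)$ is subject to splitting conditions, and $c$ is found for one $\rho$ at a time. The test set $\Omega\subset H(\kk)$ has to detect every matrix coefficient of $H$ on $\mathfrak{gl}(V)$, so that its size grows with $\rho$.

We show that \emph{one finite test set serves for all representations}. If $H$ is connected, every Zariski dense subset of $H$ contains such a set with at most $\dim G$ elements. The constant is exponential in the size of the weights, which is the true order of growth. The field may be any complete ultrametric field, and the only hypothesis left on $H$, complete reducibility over $\kk$, is necessary. A second statement makes no hypothesis on the subgroup, and its constants \emph{depend only on the rank of $G$}.

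\subsection*{\emph{Leitfaden}}
Over the reals, inequality~\eqref{old} is due to Eskin, Mozes and Shah when $H$ is a torus~\cite{EMS97}, and to Richard and Shah in general~\cite{RS18}. Together with its ultrametric counterpart~\cite{Ric17}, it controls translates of pieces of $H$-orbits in $S$-arithmetic homogeneous spaces. See~\cite{RYZ} for these applications and for their consequences on Shimura varieties.

\subsection*{In perspective}
A fixed finite set spans only a small part of the algebra generated by $\rho(H)$ when $\rho$ is large. Our results therefore cannot be reached by expressing one test set linearly in terms of another. They come from a property of Euclidean buildings: the convex hull of the images of any point under words of bounded length already contains a point of nearly minimal displacement. This may be compared with the Bochi-type inequalities of Breuillard and Fujiwara~\cite{BF21}, where short words yield an element of large translation length.

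\section*{Introduction}

From~\cite{Ric17} we keep the idea of working with convex hulls of orbits in the Bruhat--Tits building, where the norm of a vector is a logarithmically convex function. We replace the Reynolds operator and the fixed point theorem by an argument in two steps. Taking midpoints repeatedly brings the convex hull exponentially close to the locus of small displacement. The relevant convex functions have only finitely many slopes, and this turns the approximation into an exact statement after a bounded number of steps. Ultrapowers take the place of local compactness.

Several ingredients have precedents. Linear lower bounds for the displacement of a single isometry go back to Rapoport and Zink; see~\cite{Kra,RC}. Midpoint estimates for joint displacement appear in~\cite{BF21}. Minima of weighted Busemann functions are studied by Kapovich, Leeb and Millson~\cite{KLM09}. Unstable Schubert varieties, which underlie our hypothesis on $\Omega$, are used in homogeneous dynamics by Yang~\cite{Yan20}. Over local fields, the link between complete reducibility and closed orbits is due to Parreau~\cite{Par11}, and our Theorem~\ref{cobounded} extends the decomposition theorem in the appendix of~\cite{Ric17}. Lemma~\ref{lift} is a form of Greenberg's approximation theorem, proved by the ultrapower method of~\cite{MB12}.

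\section{Hypotheses and Statements}

Throughout, $\kk$ is a field complete for a non-trivial ultrametric absolute value. It need not be locally compact, discretely valued or perfect. Let $G$ be a connected reductive $\kk$-group, with absolute rank $r\geq1$ and absolute root system $\Phi$. Representations are algebraic and finite dimensional, and norms are homogeneous. We write $O(\cdot)$ when the implied constant is absolute, and $O_r(\cdot)$ when it depends on $r$ alone.

Fix a finite Galois extension $\kk'/\kk$ splitting $G$, with group $\Gamma$. Fix an algebraically closed, spherically complete extension $\KK/\kk'$ with value group $\R_{>0}$. A Chevalley model of $G_{\kk'}$ defines a point $o$ of the extended building $X$ of $G$ over $\KK$. Its stabiliser $G_o\subset G(\KK)$ is the group of integral points. The metric $d$ of $X$ is normalised in Section~\ref{notation}, and we put $\ell(g)=d(o,go)$.

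For a representation $\rho:G\to\GL(V)$ over $\kk$, let $\abs{\rho}$ be the greatest length of a weight. Call a norm on $V$ \emph{adapted} if it is the restriction of a $G_o$-invariant ultrametric norm on $V\otimes\KK$. Adapted norms exist because $G_o$ is bounded, and all norms on $V$ are equivalent.

Let $H$ be any subgroup of $G(\kk)$, and $Z$ its centraliser in $G$. Following Serre~\cite{Ser05}, we call $H$ \emph{completely reducible over $\kk$} if every parabolic $\kk$-subgroup containing $H$ has a Levi $\kk$-subgroup containing $H$. Equivalently, it has an opposite parabolic $\kk$-subgroup containing $H$.

Over an extension $\el$ of $\kk$, take a cocharacter $\lambda$ of $G_\el$, and an eigenvector $v$ of a Borel subgroup in a representation of $G_\el$. They define a closed set
\[
M(\lambda,v)=\{g\in G_\el : \lim_{t\to0}\lambda(t)gv=0\}.
\]
Our hypothesis on a subset $\Omega\subset H$ is the following.
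\begin{equation}\tag{$\dagger$}\label{dag}
\text{Every set $M(\lambda,v)$ which contains $\Omega$ contains $H$.}
\end{equation}
It does not involve $\rho$, and it holds if $\Omega$ is Zariski dense in $H$.

\begin{theorem}\label{main}
The following conditions on $H$ are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The group $H$ is completely reducible over $\kk$.
\item There is an open and closed subset $Y$ of $G(\kk)$ such that
\begin{enumerate}[label=\textup{\arabic*.}]
\item $G(\kk)=Y\cdot Z(\kk)$;
\item for each non-empty $\Omega\subset H$ satisfying~\eqref{dag}, there are a finite subset $\Omega_0\subset\Omega$ and a constant $c\geq1$ such that, for \emph{every} representation $\rho$ and every adapted norm,
\begin{equation}\label{new}
\forall y\in Y,\ \forall v\in V,\qquad \max_{\omega\in\Omega_0}\Nm{\rho(y\omega)v}\geq c^{-\abs{\rho}}\Nm{v}.
\end{equation}
\end{enumerate}
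\item Inequality~\eqref{old} holds for some $Y$ with $G(\kk)=Y\cdot Z(\kk)$, some closed embedding $\rho:G\to\SL(V)$, some non-empty bounded $\Omega\subset H$, some norm and some $c>0$.
\end{enumerate}
In~\textup{(ii)}, the cardinality of $\Omega_0$ can be bounded in terms of $G$ alone. If the Zariski closure of $H$ is connected and $\Omega$ is Zariski dense in it, one can take $\#\Omega_0\leq\#\Phi+1\leq\dim G$.
\end{theorem}

For an arbitrary subgroup the centraliser is thus too small. If we replace it by the elements which keep the generators bounded, the statement becomes uniform in the field and in the subgroup. We write $S^m$ for the set of products of $m$ elements of $S$, and $S^{-m}$ for the set of their inverses.

\begin{theorem}\label{uniform}
There are an integer $m=O(r^8\log 2r)$ and a constant $\kappa$, both depending only on $r$, with the following property. Let $S\subset G(\kk)$ be a finite set containing $1$, and put $R=\max_{s\in S}\ell(s)$. For every $g\in G(\kk)$ there is $z\in G(\KK)$ such that
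\begin{equation}\label{unif}
\max_{s\in S}\ell(zsz^{-1})\leq\kappa R
\qquad\text{and}\qquad
\max_{\omega\in S^m}\Nm{\rho(g\omega)v}\geq\Nm{\rho(z)v}
\end{equation}
for every $\rho$, every $G_o$-invariant ultrametric norm on $V\otimes\KK$, and every $v\in V\otimes\KK$.

Suppose that $G$ is split semisimple, with $\kk'=\kk$, and let $t\in\kk$ satisfy $\abs{t}>1$. Then one can take $z\in G(\kk)$, provided that the right-hand sides in~\eqref{unif} are replaced by $\kappa(R+\log\abs{t})$ and $\abs{t}^{-\kappa\abs{\rho}}\Nm{\rho(z)v}$.
\end{theorem}

This is the translation of a geometric statement, with the same $m$ and $\kappa$. The buildings in it need not be discrete. Our conventions are those of Appendix~\ref{buildings}.

\begin{theorem}\label{hull}
Let $X$ be a complete Euclidean building of dimension $r$, with crystallographic Weyl group and normalised metric. Let $S$ be a finite set of automorphisms containing $1$, and suppose that some point is moved at most $R$ by every element of $S$. Then, for every $x\in X$, the closed convex hull of $S^mx$ contains a point moved at most $\kappa R$ by every element of $S$. If $R=0$, it contains the fixed point of $S$ nearest to $x$.
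\end{theorem}

\subsubsection*{Remarks}{~}

\noindent\textit{i)} Theorem~\ref{main} gives~\eqref{old} for any $\rho$ and any norm as soon as $\rho(\Omega)$ and $\rho(H)$ have the same linear span. Indeed, apply~(ii) to the set $H$ and expand $\rho(\Omega_0)$ in terms of $\rho(\Omega)$. Condition $(*)$ of~\cite{Ric17} implies this spanning condition: if a coefficient of $\rho$ vanishes on $\Omega$, so do its products with all coefficients of the dual, and these are coefficients of $\mathfrak{gl}(V)$. We thus recover \cite[Th\'eor\`eme~1.1]{Ric17} without its conditions $(**)$ and $(**')$.

Here we read ``strongly reductive'' as ``completely reducible over $\kk$''. Over perfect fields the two notions agree~\cite{BMR05}. Over imperfect fields complete reducibility over $\kk$ and over $\overline{\kk}$ can differ~\cite{BLU}, and Theorem~\ref{main} shows that the former is the relevant one.

\noindent\textit{ii)} The exponential factor in~\eqref{new} is unavoidable. Take $H=\SL_2(\kk)=G(\kk)$ and $0<\abs{t}<1$, and let $\Omega$ be the principal congruence subgroup of level $t^2$. Then $Y$ contains one of the two matrices $y=\pm\mathrm{diag}(t,t^{-1})$, and $\Nm{y\omega\, e_1^{\otimes j}}=\abs{t}^j$ for all $\omega\in\Omega$.

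\noindent\textit{iii)} If $\kk$ is algebraically closed and $Z(\kk)$ is finite, condition~\eqref{dag} is necessary. In that case~\eqref{new} extends to all $y\in G(\kk)$, with another constant. So no $M(\lambda,v)$ defined over $\kk$ contains $\Omega_0$, and Proposition~\ref{test} applies. For $H=\SL_n(\kk)=G(\kk)$ this forces $\#\Omega_0\geq2n-1$. Indeed, any $2n-2$ equations $\phi(\omega v)=0$ have a solution $(\phi,v)\in\mathbf{P}^{n-1}\times\mathbf{P}^{n-1}$, and some cocharacter contracts $\ker\phi$. For $n=2$ this equals $\#\Phi+1$.

\noindent\textit{iv)} In Theorem~\ref{hull}, $m$ must grow at least quadratically. Let $X$ be one apartment of type $A_{2l-1}$, let $S$ consist of $1$ and the simple reflections, and take $x=(1,\dots,1,-1,\dots,-1)$. A permutation $w$ which carries $j$ positive entries to the second half has length at least $j^2$, and $\ps{wx}{x}=2l-4j$. Hence $0\notin\conv(S^mx)$ if $m<l^2/4=(r+1)^2/16$. We do not determine the best exponent for $m$, nor the least size of $\Omega_0$ in general.

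\medskip
Section~\ref{notation} defines $Y$ and states the main estimate, Proposition~\ref{key}. Section~\ref{props} collects the arguments, which Section~\ref{proofs} assembles. The appendix contains the background, and a decomposition theorem whose proof does not depend on Sections~\ref{props} and~\ref{proofs}.

\section{Notation}\label{notation}

\subsection*{The model}
Let $E$ be the model apartment, of dimension $r$, with finite Weyl group $W$ and closed chamber $E^+$. We realise each irreducible factor in the usual coordinates of its root system, fixing one realisation for each isomorphism type. On the factor where $W$ acts trivially we take orthonormal coordinates. This normalises the metric and embeds $E$ in $\R^n$, with $n\leq2r$. The classical Weyl groups act by signed permutations, and there are finitely many exceptional types. So the entries of the elements of $W$ have an absolute common denominator, and $E^+$ is defined in $\R^n$ by linear inequalities with integer coefficients $O(1)$.

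For the building of $G$, we take $E=X_*(T)\otimes\R$, where $T\subset B$ are the split maximal torus and the Borel subgroup of the Chevalley model. The coroots are put in standard position, and the scalar product on the central factor is chosen $\Gamma$-invariant. We identify $E$ with its dual, and with the apartment of $T$ with origin $o$.

\subsection*{Displacement}
Let $\Pi$ be the set of linear forms $u\mapsto\pm(wu)_i$, for $w\in W$ and $1\leq i\leq n$. Then $\nu=\max_{\chi\in\Pi}\chi$ is a $W$-invariant norm on $E$. Let $d_\nu$ be the distance it defines on $X$. We have $d_\nu\leq d\leq\sqrt{2r}\,d_\nu$. For $X$, $S$ and $R$ as in Theorem~\ref{hull}, put
\[
\delta(q)=\max_{s\in S}d_\nu(q,sq),\qquad C=\{q\in X:\delta(q)\leq R\}.
\]
By Lemma~\ref{finsler}, $\delta$ is convex. So $C$ is non-empty, closed and convex, and we let $\pi:X\to C$ be the nearest point projection for $d$. The sets $S$ and $S^{-1}$ define the same $\delta$, $C$ and $\pi$. The following estimate is proved in Section~\ref{proofs}.

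\begin{proposition}\label{key}
There is $m=O(r^8\log 2r)$, depending only on $r$, such that for all $x\in X$ and both signs,
\[
d\bigl(\pi(x),\conv(S^{\pm m}x)\bigr)=O_r(R).
\]
\end{proposition}

\subsection*{Definition of $Y$}
Return to the situation of Theorem~\ref{main}. The variety of parabolic subgroups is noetherian, and containing a given element is a closed condition on it. So there is a finite set $S\subset H$, containing $1$, such that
\begin{equation}\label{generic}
\text{a parabolic subgroup, over any extension, which contains $S$ contains $H$.}
\end{equation}
Take $R=\max_{s\in S}\ell(s)$. For $D>0$ put
\[
Y=\{y\in G(\kk): d(o,\pi(y^{-1}o))\leq D\}.
\]

\begin{proposition}\label{Y}
The set $Y$ is open and closed. If $H$ is completely reducible over $\kk$ and $D$ is large enough, then $G(\kk)=Y\cdot Z(\kk)$.
\end{proposition}

\begin{proof}
The set $Y$ is left invariant under the open subgroup $G(\kk)\cap G_o$, whence the first assertion.

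Let $g\in G(\kk)$ and $x=g^{-1}o$. The set $\conv(S^mx)$ lies in the building $X'$ of $G$ over $\kk'$. An element $\gamma\in\Gamma$ moves each point of $G(\kk)o$ by $d(o,\gamma o)$. By convexity it moves each point of $\conv(S^mx)$ by at most that much. Proposition~\ref{key} gives $q\in\conv(S^mx)$ within $D_0=O_r(R)+1$ of $\pi(x)$. The elements of $S$ move $q$ by at most $\sqrt{2r}R+2D_0$.

By Theorem~\ref{cobounded}, there is $z\in Z(\kk)$ with $d(o,zq)\leq D_1$, where $D_1$ does not depend on $g$. Since $z$ commutes with $\pi$, we get $gz^{-1}\in Y$ whenever $D\geq D_0+D_1$.
\end{proof}

\section{Propositions}\label{props}

Up to Proposition~\ref{near}, $X$ is any building as in Theorem~\ref{hull}. We use the notation of Appendix~\ref{buildings} for sectors $\iota$, translations $p+_Fa$, Busemann functions $b_a$, and the Weyl group elements $w(\omega,\iota)$.

We first describe $\delta$ locally. Put $\mathcal L=\{\chi\circ w-\chi:\chi\in\Pi,\ w\in W\}$. Let $\iota$ be a sector at $q$, and $s\in S$. In a suitable chart containing the germs of $\iota$ and $s\iota$, these read $u\mapsto u$ and $u\mapsto e+wu$. Thus $d_\nu(\iota(u),s\iota(u))=\nu(e+wu-u)$ for small $u$. It follows that there is a non-empty subset $\mathcal L_\iota\subset\mathcal L$ with
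\begin{equation}\label{localdelta}
\delta(\iota(u))=\delta(q)+\max_{\varphi\in\mathcal L_\iota}\varphi(u)\qquad\text{for small }u\in E^+.
\end{equation}

\begin{proposition}\label{sharp}
There is $K=O(r^{3/2})$, with $K\geq1$, such that $d(q,C)\leq K\delta(q)$ for all $q\in X$.
\end{proposition}

\begin{proof}
There is $K_0=O(r^{3/2})$, with $K_0\geq 1$, such that the following holds. For each $u\in E^+$ there is $u'\in E^+$, with $\abs{u'}\leq K_0$, such that $\varphi(u')\leq-1$ whenever $\varphi\in\mathcal L$ and $\varphi(u)<0$. Each $\varphi$ involves a single irreducible factor, so we construct $u'$ factor by factor.
\begin{itemize}
\item In types $B$, $C$ and $D$ the forms are $\pm u_i\pm u_j$, possibly with $i=j$. Replace the distinct non-zero absolute values of the coordinates by $1,2,\dots$ in increasing order, keeping the signs.
\item In type $A$ the forms are $u_i-u_j$. Replace the distinct values of the coordinates by $1,2,\dots$ in increasing order, and subtract the mean.
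\item In the exceptional types there are finitely many sign patterns in all.
\end{itemize}

Let $q'\notin C$. The convex function $\delta$ decreases strictly at the start of a segment from $q'$ to $C$. So there are a sector $\iota$ at $q'$ and $u\in E^+$ on which all of $\mathcal L_\iota$ is negative. By~\eqref{localdelta}, $\delta$ decreases at rate at least $1/K_0$ in the direction $u'$.

Apply Lemma~\ref{ekeland} to $\max(\delta,R)$ at $q$, with $A=\delta(q)$ and $\varepsilon=1/(2K_0)$. The point it provides must lie in $C$. So $K=4K_0$ is suitable.
\end{proof}

We give $X^r$ the Euclidean product metric and the diagonal action of $S$. Put $\theta=(1-1/(4rK^2))^{1/2}$. Then $1/2\leq\theta<1$ and $1/\abs{\log\theta}=O(r^4)$.

\begin{proposition}[Contraction]\label{contract}
For $\mathbf q\in X^r$ and $j\geq0$, there is a point $\mathbf q^{(j)}\in\conv(S^j\mathbf q)$ with
\[
d(\mathbf q^{(j)},C^r)\leq\theta^j\,d(\mathbf q,C^r)+\frac{4rR}{1-\theta}.
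\]
\end{proposition}

\begin{proof}
Let $\mathbf c$ be the projection of $\mathbf q$ on $C^r$, and $\Delta=d(\mathbf q,\mathbf c)$. Some coordinate of $\mathbf q$ is at distance at least $\Delta/\sqrt r$ from $C$. By Proposition~\ref{sharp}, some $s\in S$ satisfies $d(\mathbf q,s\mathbf q)\geq\Delta/(K\sqrt r)$. Moreover $d(\mathbf c,s\mathbf c)\leq2rR$, so that $d(s\mathbf q,\mathbf c)\leq\Delta+2rR$. For the midpoint $\mathbf q^{(1)}$ of $\mathbf q$ and $s\mathbf q$, the CAT(0) inequality gives
\[
d(\mathbf q^{(1)},\mathbf c)^2\leq(\Delta+2rR)^2-\frac{\Delta^2}{4rK^2}\leq(\theta\Delta+4rR)^2 .
\]
Now iterate, using $1\in S$ and $S\cdot\conv(S^j\mathbf q)\subset\conv(S^{j+1}\mathbf q)$.
\end{proof}

Let $p\in C$ and let $F$ be a chamber at infinity. With $b_a$ the Busemann functions of $(p,F)$, define
\[
\sigma(p,F)=\{a\in E^+: b_a\geq0\text{ on }C\}.
\]

\begin{proposition}\label{cone}
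The set $\sigma(p,F)$ is a convex cone generated by integer vectors of length $\exp O(r^2\log2r)$. In particular it belongs to a finite set $\Sigma$ of cones which depends only on $(E,W)$. If $a\in E^+$ and $\pi(p+_Fa)=p$, then $a\in\sigma(p,F)$.
\end{proposition}

\begin{proof}
For a sector $\iota$ at $p$, let $E^+_\iota$ be the set of $u\in E^+$ such that $\iota(tu)\in C$ for small $t>0$. By~\eqref{localdelta}, it is either $E^+$ or the part of $E^+$ where all of $\mathcal L_\iota$ is non-positive. By Lemma~\ref{cramer}, it is generated by integer vectors of length $\exp O(r\log2r)$.

Both $C$ and $b_a$ are convex, and $b_a(p)=0$. So $b_a\geq0$ on $C$ if and only if the derivative of $b_a$ at $p$ is non-negative along every segment in $C$. By~\eqref{localb}, this means that $\ps{a}{w(1,\iota)u}\leq0$ for every $\iota$ and every generator $u$ of $E^+_\iota$. Only finitely many distinct inequalities occur, and Lemma~\ref{cramer} gives the first assertion.

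Suppose that $\pi(p+_Fa)=p$ with $a\neq0$, and let $q\in C\setminus\{p\}$. The angle at $p$ between $q$ and the ray $t\mapsto p+_Fta$ is at least a right angle \cite[II.2.4]{BH99}. Hence $d(q,p+_Fta)\geq t\abs{a}$ for all $t\geq0$, and $b_a(q)\geq0$.
\end{proof}

The next statement is the central one. The bound on the length of the words has to hold for all real $a$. This is why we treat the generators of the cone simultaneously, in $X^r$.

\begin{proposition}[Finiteness]\label{finite}
There is $m=O(r^8\log2r)$, depending only on $r$, such that for all $p\in C$, all $F$, all $a\in\sigma(p,F)$ and all $q\in X$,
\[
\max_{\omega\in S^m}b_a(\omega q)\geq-O_r(\abs{a}R).
\]
\end{proposition}

\begin{proof}
By Carath\'eodory's theorem, $a$ is a positive combination of linearly independent generators taken from Proposition~\ref{cone}. Padding with zero terms, write $a=\sum_{j=1}^rt_ja_j$. There are finitely many such families, so $0\leq t_j=O_r(\abs{a})$. By homogeneity, it suffices to prove the lower bound $-O_r(R)$ when all $t_j\leq1$.

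On $X^r$ consider the convex functions
\[
\beta(\mathbf q)=\sum_{j=1}^rb_{a_j}(q_j),\qquad f(\mathbf q)=\max_{\omega\in S^m}\beta(\omega\mathbf q).
\]
They are $\Lambda$-Lipschitz, with $\log\Lambda=O(r^2\log2r)$, and $\beta\geq0$ on $C^r$.

Suppose that $\mathbf q$ does not minimise $f$. By convexity and~\eqref{localb}, there are sectors $\iota_j$ at $q_j$ for which the following system in $\mathbf u\in(E^+)^r$ has a solution:
\[
\sum_{j=1}^r\ps{a_j}{w(\omega,\iota_j)u_j}\geq1\qquad\text{for all $\omega\in S^m$ with }\beta(\omega\mathbf q)=f(\mathbf q).
\]
There are at most $2r^2$ unknowns. By Lemma~\ref{cramer} there is a solution of length at most $\mu$, where $\log\mu=O(r^4\log2r)$ and $\mu$ \emph{does not depend on $m$}. So at any point which is not a minimum, $f$ decreases at rate at least $1/\mu$ in some direction.

Choose $m=O(r^8\log2r)$ with $\Lambda\theta^m\leq1/(4\mu)$, and put $\mathbf p=(p,\dots,p)$. Proposition~\ref{contract} and the convexity of $\beta$ give
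\[
f(\mathbf q)\geq\beta(\mathbf q^{(m)})\geq-\Lambda\,d(\mathbf q^{(m)},C^r)\geq-\frac{d(\mathbf p,\mathbf q)}{4\mu}-O_r(R).
\]
Also $0\leq f(\mathbf p)\leq2\Lambda mrR$. Lemma~\ref{ekeland}, with $\varepsilon=1/(2\mu)$, provides a point at distance $O_r(R)$ from $\mathbf p$, and this point must minimise $f$. Hence $f\geq-O_r(R)$ on all of $X^r$.

Finally let $q\in X$, and let $q_j$ be the point of $[p,q]$ at distance $t_jd(p,q)$ from $p$. For $\omega\in S^m$,
\[
b_{a_j}(\omega q_j)\leq t_jb_{a_j}(\omega q)+(1-t_j)b_{a_j}(\omega p)\leq t_jb_{a_j}(\omega q)+O_r(R).
\]
Since $b_a=\sum t_jb_{a_j}$, summing gives $f(q_1,\dots,q_r)\leq\max_{\omega\in S^m}b_a(\omega q)+O_r(R)$.
\end{proof}

For $a\in E^+$ and a non-empty $W'\subset W$, consider the system
\begin{equation}\label{system}
u\in E^+,\qquad\ps{a}{wu}>0\quad\text{for all }w\in W'.
\end{equation}
Call two elements of $E^+$ equivalent if they lie in the same cones of $\Sigma$, and if~\eqref{system} is solvable for the same sets $W'$. There are finitely many classes. We fix a representative of each, and write $\hat a$ for that of $a$. By finiteness there is $\varepsilon_0>0$, depending only on $r$, with the following property. If~\eqref{system} is solvable for $a$, then some unit vector $u\in E^+$ satisfies $\ps{\hat a}{wu}>\varepsilon_0$ for all $w\in W'$.

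\begin{proposition}[Convex hulls]\label{near}
Let $p\in X$ and $x=p+_Fa$, and let $\Omega$ be a non-empty finite set of automorphisms. Suppose that $A\geq0$ satisfies
\[
\max_{\omega\in\Omega}d(p,\omega p)\leq A,\qquad \inf_{q\in X}\ \max_{\omega\in\Omega}b_{\hat a}(\omega q)\geq-A .
\]
Then $d(p,\conv(\Omega^{-1}x))=O_r(A)$.
\end{proposition}

\begin{proof}
Put $f=\max_{\omega\in\Omega}b_{\hat a}\circ\omega$, so that $f(p)\leq\abs{\hat a}A$. Lemma~\ref{ekeland} gives a point $q$ with $d(p,q)=O_r(A)$ and
\begin{equation}\label{flat}
f\geq f(q)-\varepsilon_0\,d(q,\cdot).
\end{equation}
Put $x_\omega=\omega^{-1}(\omega q+_Fa)$. Then $d(x_\omega,\omega^{-1}x)\leq d(\omega q,p)=O_r(A)$. Neighbourhoods of convex sets are convex, so it suffices to show that $q$ lies in the closed convex hull of the points $x_\omega$.

Suppose that it does not, and let $q'$ be its projection on that hull. Then $d(q',x_\omega)<d(q,x_\omega)=\abs{a}$ for every $\omega$. Therefore
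\[
b_a(\omega q')<b_a(\omega x_\omega)+\abs{a}^2=b_a(\omega q).
\]
Write $q'=\iota(u)$ with $\iota$ a sector at $q$. By convexity and~\eqref{localb}, $u$ solves~\eqref{system} for $W'=\{w(\omega,\iota):\omega\in\Omega\}$. So some unit vector $\hat u\in E^+$ satisfies $\ps{\hat a}{w\hat u}>\varepsilon_0$ for all $w\in W'$. Then $f(\iota(t\hat u))<f(q)-\varepsilon_0t$ for small $t>0$, contrary to~\eqref{flat}.
\end{proof}

We now return to $G$ and $H$, and study condition~\eqref{dag}.

\begin{proposition}\label{test}
It suffices to check~\eqref{dag} over $\el=\overline\kk$. A non-empty set $\Omega$ satisfying~\eqref{dag} has a non-empty subset $\Omega_0$ satisfying~\eqref{dag}, whose cardinality is bounded in terms of $G$. If the Zariski closure $\mathbf H$ of $H$ is connected and $\Omega$ is dense in $\mathbf H$, one can take $\#\Omega_0\leq\#\Phi+1$.
\end{proposition}

\begin{proof}
We may assume that $\el$ is algebraically closed and contains $\overline\kk$. If $\lambda$ is a dominant cocharacter of $T$ and $v$ is an eigenvector of $B$, then $M(\lambda,v)$ is a closed union of Bruhat cells. These sets form a finite list $\mathcal M$. The sets in~\eqref{dag} are exactly the $g_1Mg_2$, with $M\in\mathcal M$ and $g_1,g_2\in G(\el)$.

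Choose a finite dimensional subspace $\mathcal F\subset\kk[G]$, containing $1$ and stable under left and right translations, such that $\mathcal F\otimes\overline\kk$ contains equations for each $M\in\mathcal M$. Then each $g_1Mg_2$ is cut out by elements of $\mathcal F\otimes\el$. Choose $\Omega_0\subset\Omega$ whose evaluation forms on $\mathcal F$ are a basis of the span of those of $\Omega$. Then $\#\Omega_0\leq\dim\mathcal F$, and $\Omega_0$ and $\Omega$ lie in the same sets $g_1Mg_2$. For $h\in H$, the conditions $\Omega_0\subset g_1Mg_2$ and $h\notin g_1Mg_2$ define a constructible set over $\overline\kk$. It has a point over $\el$ only if it has one over $\overline\kk$. This proves the first two assertions.

For the last one, put $N=\#\Phi+1$ and fix $M\in\mathcal M$. Consider the points $(g_1B,Bg_2,h_1,\dots,h_N)$ of $G/B\times B\backslash G\times\mathbf H^N$ such that $g_1Mg_2$ contains all the $h_i$ but does not contain $\mathbf H$. Since $\mathbf H$ is irreducible, they form a constructible set of dimension at most
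\[
\#\Phi+N(\dim\mathbf H-1)<N\dim\mathbf H .
\]
Its image in $\mathbf H^N$ is therefore not dense. The dense set $\Omega^N$ of $N$-tuples contains one which avoids these finitely many images, and its entries form $\Omega_0$.
\end{proof}

Let $F_0$ be the chamber at infinity of $E^+$, and let $\beta_a$ denote the Busemann functions of $(o,F_0)$.

\begin{proposition}[Change of test set]\label{change}
Let $\Omega,\Omega'\subset H$ be finite and non-empty, with $\Omega$ satisfying~\eqref{dag}. For all $a\in E^+$ and $A'\geq0$, there is $A\geq0$ such that, for every $g\in G_o$,
\[
\inf_{q\in X}\max_{\omega\in\Omega'}\beta_a(g\omega q)\geq-A'
\quad\Longrightarrow\quad
\inf_{q\in X}\max_{\omega\in\Omega}\beta_a(g\omega q)\geq-A .
\]
\end{proposition}

\begin{proof}
Otherwise there are $g_i\in G_o$ satisfying the left-hand condition, together with $g'_i\in G_o$ and $u_i\in E^+$, such that
\begin{equation}\label{deep}
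\beta_a(g_i\omega g'_iu_i)\leq-i\qquad\text{for all }\omega\in\Omega.
\end{equation}
Let $g,g'\in G(\KK^\sharp)$ be the limits of $(g_i)$ and $(g'_i)$, in the sense of Appendix~\ref{ultra}. For $h\in\Omega\cup\Omega'$, write the Bruhat decomposition $ghg'=b\dot w_hb'$. Here $b,b'\in B(\KK^\sharp)$, the element $b'$ is unipotent, and $\dot w_h\in G_o$ represents $w_h\in W$.

Lift $b$ and $b'$ to bounded sequences $b_i\in B(\KK)$ and $b'_i\in R_u(B)(\KK)$. There is a sector $e+E^+$ fixed pointwise by all the $b'_i$, for all these $h$. On any given ball, $g_ihg'_i$ acts like $b_i\dot w_hb'_i$ for almost all $i$. Also $\beta_a\circ b_i-\beta_a$ is constant. So, given a bounded subset of $E^+$, for almost all $i$ we have on that subset
\begin{equation}\label{bruhat}
\beta_a\bigl(g_ihg'_i(e+u)\bigr)=\beta_a(g_ihg'_ie)-\ps{a}{w_hu}.
\end{equation}
The first term on the right is bounded independently of $i$. By convexity along rays, for almost all $i$ the inequality $\geq$ holds in~\eqref{bruhat} on the whole of $E^+$. Since $\beta_a$ is Lipschitz, comparison with~\eqref{deep} shows that some $u=u_i$ satisfies
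\[
\ps{a}{w_\omega u}>0\qquad\text{for all }\omega\in\Omega .
\]

After perturbing and rescaling $u$, we may assume that it is a dominant character. Let $v$ be an eigenvector of $B$ of weight $u$. The cone $E^+$ is rational polyhedral for $X_*(T)$. So $a$ is a positive combination of dominant cocharacters $\lambda$ whose directions are close enough to that of $a$ for $\ps{\lambda}{w_\omega u}>0$ to hold on $\Omega$. The least $\lambda$-weight occurring in $ghg'v$ is $\ps{\lambda}{w_hu}$. Hence $M(g^{-1}\lambda g,g'v)$ contains $\Omega$. By~\eqref{dag} it contains $\Omega'$. Summing over the $\lambda$, we get $\ps{a}{w_hu}>0$ for all $h\in\Omega'$.

Replace $u$ by a large multiple. By~\eqref{bruhat}, for almost all $i$ the point $q=g'_i(e+u)$ satisfies $\beta_a(g_ihq)<-A'$ for all $h\in\Omega'$. This is a contradiction.
\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Proposition~\ref{key} and Theorem~\ref{hull}]
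Put $p=\pi(x)$ and write $x=p+_Fa$. By Proposition~\ref{cone}, $a$ lies in $\sigma(p,F)$, which belongs to $\Sigma$. Hence $\hat a\in\sigma(p,F)$, and Proposition~\ref{finite} gives
\begin{equation}\label{lower}
\inf_{q\in X}\max_{\omega\in S^m}b_{\hat a}(\omega q)\geq-O_r(R).
\end{equation}
Moreover $d(p,\omega p)\leq m\sqrt{2r}R$ for $\omega\in S^m$. So $d(p,\conv(S^{-m}x))=O_r(R)$, by Proposition~\ref{near}. Replacing $S$ by $S^{-1}$ gives the other sign.

Let $q$ be the projection of $p$ on the closed convex hull of $S^mx$. Each $s\in S$ moves it by at most $\sqrt{2r}R+2d(p,q)=O_r(R)$. If $R=0$, then $C$ is the fixed set of $S$ and $q=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Apply Theorem~\ref{hull} to $S^{-1}$ and $x=g^{-1}o$. Write the point obtained as $q=z^{-1}o$, with $z\in G(\KK)$. Then $\ell(zsz^{-1})=d(q,sq)\leq\kappa R$. For $v\neq0$, the convex function $f_v$ of Lemma~\ref{norms} satisfies
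\[
\log\Nm{\rho(z)v}=f_v(q)\leq\max_{\omega\in S^m}f_v(\omega^{-1}x)=\max_{\omega\in S^m}\log\Nm{\rho(g\omega)v}.
\]

In the split semisimple case, $q$ lies in the closure of the convex set $X'=G(\kk)E$. The orbit $T(\kk)o$ contains the coroot lattice multiplied by $\log\abs{t}$. So $q$ is within $O_r(\log\abs{t})$ of a point $z^{-1}o$ with $z\in G(\kk)$. As $f_v$ is $\abs{\rho}$-Lipschitz, the last assertion follows after enlarging $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\Rightarrow$(ii). Take $Y$ from Proposition~\ref{Y} and $\Omega_0$ from Proposition~\ref{test}. It remains to prove~\eqref{new}.

Let $y\in Y$, and put $x=y^{-1}o$ and $p=\pi(x)$. Then $d(o,p)\leq D$. Write $x=p+_Fa$ and $F=g^{-1}F_0$ with $g\in G_o$. The functions $b_{\hat a}$ and $\beta_{\hat a}\circ g$ differ by a constant of absolute value at most $\abs{\hat a}D$. Now use~\eqref{lower} and Proposition~\ref{change}, with $\Omega'=S^m$. There are finitely many possible $\hat a$, so we obtain a constant $A$, independent of $y$, such that
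\[
\inf_{q\in X}\max_{\omega\in\Omega_0}b_{\hat a}(\omega q)\geq-A .
\]
We also have $d(p,\omega p)\leq2D+\ell(\omega)$. By Proposition~\ref{near}, there is $c\geq1$, independent of $y$, such that $\conv(\Omega_0^{-1}x)$ contains a point $q$ with $d(o,q)\leq\log c$. The representation $\rho$ has not intervened so far. For any $\rho$, any adapted norm and any $v\neq0$, Lemma~\ref{norms} gives
\[
\log\Nm{v}-\abs{\rho}\log c\leq f_v(q)\leq\max_{\omega\in\Omega_0}\log\Nm{\rho(y\omega)v}.
\]

(ii)$\Rightarrow$(iii). Apply~(ii) to the set $H$ itself, and use the finite set $\Omega_0$.

(iii)$\Rightarrow$(i). We view $G$ inside $\SL(V)$. Let $P$ be a parabolic $\kk$-subgroup containing $H$. There is a $\kk$-cocharacter $\lambda$ such that $P$ consists of the $h$ for which $h_0=\lim_{t\to0}\lambda(t)h\lambda(t)^{-1}$ exists. Let $P^-$ be the opposite parabolic defined by $\lambda^{-1}$. It contains every $h_0$.

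Take $t_i\to0$ in $\kk^\times$, and write $g_i=\lambda(t_i)=y_iz_i$ with $y_i\in Y$ and $z_i\in Z(\kk)$. The sets $g_i\Omega g_i^{-1}$ are uniformly bounded. So there is $c'$ such that, for all $i$ and $v$,
\[
\Nm{z_iv}\leq c\sup_{\omega\in\Omega}\Nm{y_i\omega z_iv}=c\sup_{\omega\in\Omega}\Nm{g_i\omega v}\leq c'\Nm{g_iv}.
\]
Thus $y_i^{-1}=z_ig_i^{-1}$ is bounded. It has determinant $1$, so $y_i$ is bounded too.

For $h\in H$ we have $y_ihy_i^{-1}=g_ihg_i^{-1}\to h_0$. Apply Lemma~\ref{lift} to the closed subscheme of $G$ defined by the equations $yhy^{-1}=h_0$, for $h\in H$. It gives solutions $y'_i\in G(\kk)$ such that $e_i=y_i(y'_i)^{-1}$ tends to $1$ along the ultrafilter. The parabolic $(y'_i)^{-1}P^-y'_i$ contains $H$. So does its conjugate by $z_i^{-1}$, which is $g_i^{-1}e_iP^-e_i^{-1}g_i$. Opposition is an open condition and $g_i\in P$, so this group is opposite to $P$ for almost all $i$.
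\end{proof}

\appendix

\section{Two elementary tools}

\begin{lemma}\label{cramer}
Consider a finite system of non-strict linear inequalities in $N$ unknowns, whose coefficients and constant terms are integers of absolute value at most $Q\geq1$. If it is solvable, it has a solution whose coordinates have absolute value at most $(NQ)^N$. If it is homogeneous, its cone of solutions is generated by integer vectors obeying the same bound.
\end{lemma}

\begin{proof}
Intersect with each closed orthant, so that the solution set contains no line. Its vertices and extreme rays are then given by Cramer's rule.
\end{proof}

\begin{lemma}\label{ekeland}
Let $f$ be a continuous function on a complete metric space. Suppose that $f\geq f(p)-A-\frac{\varepsilon}{2}d(p,\cdot)$ for some point $p$, some $A\geq0$ and some $\varepsilon>0$. Then there is a point $q$ with $d(p,q)\leq2A/\varepsilon$ and $f\geq f(q)-\varepsilon\,d(q,\cdot)$.
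\end{lemma}

\begin{proof}
The function $g=f+\frac{\varepsilon}{2}d(p,\cdot)$ is bounded below by $g(p)-A$. Ekeland's variational principle~\cite{Eke74} gives $q$ such that $g(q)+\frac{\varepsilon}{2}d(p,q)\leq g(p)$ and $g\geq g(q)-\frac{\varepsilon}{2}d(q,\cdot)$. The two assertions follow.
\end{proof}

\section{Euclidean buildings and convexity}\label{buildings}

\subsection{Properties}
A Euclidean building modelled on $(E,W)$ has an atlas of isometric charts $E\to X$, whose transition maps lie in $W\ltimes E$. We take the atlas to be stable under $W\ltimes E$. An \emph{automorphism} is an isometry which permutes the charts. A \emph{sector at $q$} is the restriction $\iota:E^+\to X$ of a chart with $\iota(0)=q$. A \emph{chamber at infinity} is a class of sectors sharing a subsector. We use the following standard facts; see \cite[\S1--2]{Par00} and~\cite{BS14}.
\begin{enumerate}[label=\alph*.]
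\item The space $X$ is CAT(0).
\item Any two germs of sectors lie in a common apartment.
\item A germ of a sector and a chamber at infinity lie in a common apartment.
\item A chamber at infinity $F$ is represented by exactly one sector at each point $q$. We write it $a\mapsto q+_Fa$. One has $d(q+_Fa,q'+_Fa)\leq d(q,q')$.
\end{enumerate}

The \emph{Busemann functions of $(p,F)$} are defined, for $a\in E^+$, by
\[
b_a(q)=\lim_{t\to\infty}\abs{a}\bigl(d(q,p+_Fta)-t\abs{a}\bigr).
\]
They are convex and $\abs{a}$-Lipschitz, and they vanish at $p$. Any apartment containing $F$ has a chart which agrees with $u\mapsto p+_Fu$ on a subsector, and in that chart $b_a$ reads $u\mapsto-\ps{a}{u}$. By~c., these apartments cover $X$. Hence $b_a$ is additive and positively homogeneous in $a$, and $b_a(q+_Fa)=b_a(q)-\abs{a}^2$.

Let $\iota$ be a sector at $q$ and $\omega$ an automorphism. Applying~c. to $\omega\iota$ and $F$, we find $w(\omega,\iota)\in W$ such that
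\begin{equation}\label{localb}
b_a(\omega\iota(u))=b_a(\omega q)-\ps{a}{w(\omega,\iota)u}\qquad\text{for all $a\in E^+$ and small }u\in E^+ .
\end{equation}

The next lemma is well known. We include the argument.

\begin{lemma}\label{finsler}
A $W$-invariant norm $\nu$ on $E$ defines, through the charts, a distance $d_\nu$ on $X$. It is a convex function on the CAT(0) space $X\times X$.
\end{lemma}

\begin{proof}
By~b. and compactness, a segment can be cut into finitely many pieces, each lying in an apartment together with a given germ. Moreover $d_\nu$ is additive along segments. Hence the retraction onto an apartment centred at a germ does not increase $d_\nu$. This gives the triangle inequality.

The homothety with centre $z$ and ratio $t\in[0,1]$ multiplies $d_\nu$ by $t$ in each apartment containing $z$. By the same subdivision, it is $t$-Lipschitz for $d_\nu$. Let $(x_t)$ and $(y_t)$ be segments, and let $(z_t)$ be the segment from $x_0$ to $y_1$. Then $d_\nu(x_t,z_t)\leq t\,d_\nu(x_1,y_1)$ and $d_\nu(z_t,y_t)\leq(1-t)\,d_\nu(x_0,y_0)$. Convexity follows.
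\end{proof}

\subsection{The building of $G$}
We only need Bruhat--Tits theory for split groups~\cite{BT72}. Since $\KK$ is spherically complete, $X$ is complete \cite[\S7.5]{BT72}. We let $t\in T(\KK)$ translate $E$ by the vector $\chi\mapsto\log\abs{\chi(t)}$. As the value group is $\R_{>0}$, the group $G(\KK)$ is transitive on $X$. We have $X=G_oE^+$, and $G_o$ is transitive on the chambers at infinity. The group $B(\KK)$ fixes $F_0$, and a bounded subset of $R_u(B)(\KK)$ fixes a sector $e+E^+$ pointwise. A subset of $G(\KK)$ is bounded if and only if $\ell$ is bounded on it. Hence all elements close enough to $1$ fix a given ball pointwise.

The building over $\kk'$ is the convex subset
\[
X'=G(\kk')E=(G(\kk')\cap G_o)E^+ .
\]
The group $\Gamma$ acts on it by isometries, compatibly with its action on $G(\kk')$ and on cocharacters. This action is by transport of structure on the semisimple part, and linear on the central factor.

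\begin{lemma}\label{norms}
Let $\Nm{\cdot}$ be a $G_o$-invariant ultrametric norm on $V\otimes\KK$, and let $v\neq0$. The function $f_v(g^{-1}o)=\log\Nm{\rho(g)v}$ is well defined, convex and $\abs{\rho}$-Lipschitz on $X$.
\end{lemma}

\begin{proof}
The residue field of $\KK$ is infinite, so distinct characters of $T$ are linearly independent on its residual points. The projections $v\mapsto v_\chi$ on the weight spaces are therefore integral linear combinations of elements of $\rho(T(\KK)\cap G_o)$. Hence $\Nm{v}=\max_\chi\Nm{v_\chi}$, and on $E$ we have $f_v(u)=\max_\chi(\log\Nm{v_\chi}-\ps{\chi}{u})$. Every segment is a $G(\KK)$-translate of a segment of $E$, and translating only changes $v$.
\end{proof}

\section{Ultrapowers}\label{ultra}

Fix a non-principal ultrafilter on the positive integers. Limits and the words ``almost all'' refer to it. For a complete ultrametric field $\el$, let $\el^\sharp$ be the field of bounded sequences modulo those with limit $0$. If $\mathcal X$ is an affine $\el$-scheme of finite type, a bounded sequence in $\mathcal X(\el)$ defines a point of $\mathcal X(\el^\sharp)$, which we call its limit. By equivalence of norms, $(\kk')^\sharp=\kk'\otimes_\kk\kk^\sharp$. This field is Galois over $\kk^\sharp$, with group $\Gamma$.

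\begin{lemma}\label{lift}
Every point of $\mathcal X(\el^\sharp)$ is the limit of a bounded sequence in $\mathcal X(\el)$. In particular, an $\el$-scheme of finite type which has a point over $\el^\sharp$ has a point over $\el$.
\end{lemma}

\begin{proof}
The extension $\el^\sharp/\el$ is separable. Indeed, in characteristic $p$, let $a_1,\dots,a_N\in\el$ be linearly independent over $\el^p$. The field $\el^p$ is complete, so equivalence of norms gives $\abs{\sum a_jx_j^p}\geq\eta\max\abs{x_j}^p$ on $\el^N$, for some $\eta>0$. This passes to $\el^\sharp$, and MacLane's criterion applies.

Let $\mathcal O$ be the ring of bounded sequences modulo equality almost everywhere. It is a local $\el$-algebra with residue field $\el^\sharp$. It is henselian, by Newton's method applied termwise. A point of $\mathcal X(\el^\sharp)$ lies over the generic point of an integral closed subscheme, whose function field is separable over $\el$. So it lies in the smooth locus of that subscheme, and lifts to $\mathcal O$.
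\end{proof}

\section{A decomposition of the building}

In this section $H$ is completely reducible over $\kk$, and the finite set $S\subset H$ satisfies~\eqref{generic}.

\begin{theorem}\label{cobounded}
For every $R_1\geq0$, the points of $X'$ which are moved at most $R_1$ by all the elements of $S\cup\Gamma$ lie within a bounded distance of $Z(\kk)o$.
\end{theorem}

We do not assume that $Z$ is smooth or reductive. The following lemma makes this unnecessary.

\begin{lemma}\label{parabolic}
Every parabolic $\kk^\sharp$-subgroup $P^\sharp$ containing $H$ is of the form $zPz^{-1}$, where $z\in Z(\kk^\sharp)$ and $P$ is a parabolic $\kk$-subgroup containing $H$.
\end{lemma}

\begin{proof}
Consider the parabolic subgroups which contain $H$ and are opposite to no parabolic $\kk$-subgroup containing $H$. They form a closed subset of the $\kk$-scheme of parabolic subgroups. By complete reducibility it has no point over $\kk$. By Lemma~\ref{lift} it has none over $\kk^\sharp$.

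So $P^\sharp$ is opposite to a parabolic $\kk$-subgroup $Q\supset H$. Let $P\supset H$ be a parabolic $\kk$-subgroup opposite to $Q$. There is a unique $z\in R_u(Q)(\kk^\sharp)$ with $P^\sharp=zPz^{-1}$. The group $H$ normalises $Q$, $P$ and $P^\sharp$, so by uniqueness it commutes with $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cobounded}]
The set in question is stable under $Z(\kk)$. If the theorem fails, it therefore contains points $q_i$ with
\begin{equation}\label{minimal}
d(q_i,o)\to\infty,\qquad d(q_i,o)\leq d(q_i,Z(\kk)o)+1 .
\end{equation}
Write $q_i=g_iu_i$, with $g_i\in G(\kk')\cap G_o$ and $u_i\in E^+$. Put $\el=(\kk')^\sharp$. Let $g\in G(\el)$ be the limit of $(g_i)$, and $u$ the limit of $u_i/\abs{u_i}$.

Let $X^\sharp\supset X'$ be the ultralimit of the pointed space $(X',o)$. It is CAT(0). The groups $\Gamma$ and $G(\el)$ act on it compatibly, since a sequence tending to $1$ acts trivially. The segments $[o,q_i]$ converge to the ray $t\mapsto g(tu)$. By convexity, each element of $S\cup\Gamma$ has bounded displacement along this ray, and so fixes its endpoint $\xi$.

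Let $\xi_u$ be the endpoint of $t\mapsto tu$, and let $P_u\supset B$ be the standard parabolic whose Weyl group is the stabiliser of $u$. An element $b\in B(\kk')$ moves each point $tu$ by at most $\ell(b)$. So $B(\el)$ fixes $\xi_u$. By the Bruhat decomposition, the stabiliser of $\xi_u$ in $G(\el)$ is $P_u(\el)$. The stabiliser of $\xi=g\xi_u$ is thus the group of $\el$-points of $gP_ug^{-1}$. It is stable under $\Gamma$, so this parabolic is defined over $\kk^\sharp$. It contains $S$, hence $H$. By Lemma~\ref{parabolic},
\[
gP_ug^{-1}=zPz^{-1},
\]
where $z\in Z(\kk^\sharp)$ and $P$ is a parabolic $\kk$-subgroup containing $H$.

Let $L\supset H$ be a Levi $\kk$-subgroup of $P$. Choose $h\in G(\kk')$ with $P=hP_uh^{-1}$ and $hTh^{-1}\subset L$. Then $h^{-1}z^{-1}g\in P_u(\el)$. So $h\xi_u=z^{-1}\xi$, and this point is fixed by $\Gamma$. It is the endpoint, in the apartment $hE$, of a real cocharacter $\lambda$ of the centre of $L$.

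The split maximal tori of $L_{\kk'}$ are conjugate under $L(\kk')$, and this group fixes the endpoints of the central directions of $L$. Hence $\gamma\in\Gamma$ sends the endpoint of $\lambda$ to the endpoint of $\gamma(\lambda)$ in the same apartment $hE$. It follows that $\gamma(\lambda)=\lambda$. So $\lambda\in X_*(A_L)\otimes\R$, where $A_L$ is the maximal $\kk$-split central torus of $L$.

The group $A_L(\kk)$ lies in $Z(\kk)$. As the absolute value is non-trivial, it acts on $hE$ through a cobounded group of translations of $X_*(A_L)\otimes\R$. So the ray $t\mapsto h(tu)$ stays at bounded distance from $A_L(\kk)o$. The rays $g(tu)$ and $zh(tu)$ are asymptotic. Hence there is $D'$ such that every point $g(tu)$ lies within $D'$ of a point $za_to$, with $a_t\in A_L(\kk)$.

By Lemma~\ref{lift}, $z$ is the limit of a bounded sequence $z_i\in Z(\kk)$. Take $t=D'+3$. For almost all $i$,
\[
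d(q_i,z_ia_to)\leq d(q_i,o)-t+D'+1=d(q_i,o)-2 .
\]
This contradicts~\eqref{minimal}.
\end{proof}

\end{document}
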